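\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\m}{{\mathfrak{m}}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{T1}{Theorem 1}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The second Hilbert-Kunz coefficient]{A Short Proof That the Second Hilbert-Kunz Coefficient Exists}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huneke, McDermott and Monsky proved that
$\lambda(M/I^{[q]}M)=\alpha q^d+\beta q^{d-1}+O(q^{d-2})$ for every finite
module $M$ over a $d$-dimensional excellent normal local ring of
characteristic $p$ with perfect residue field. We give a short,
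self-contained proof. It uses neither divisor classes nor Tor modules.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring of prime characteristic $p$ and
dimension $d$, and fix an $\m$-primary ideal $I$. All $R$-modules are finitely
generated, $\lambda$ denotes length, and $M^a$ is the direct sum of $a$ copies
of $M$. For $n\geq 0$ put $q=p^n$, $I_n=I^{[q]}=(x^q : x\in I)$ and
$e_n(M)=\lambda(M/I_nM)$. A sequence is $O(q^t)$ if its quotient by $q^t$ stays
bounded as $n\to\infty$.

Our subject is the growth of $e_n(M)$. Monsky \cite{Mo} found the leading
term, $e_{HK}(I;M)q^d$. For normal rings, Huneke, McDermott and Monsky
\cite{HMM} found the next one.

\begin{T1}
Suppose that $R$ is excellent and normal and that $k$ is perfect. For every
$R$-module $M$ there are real numbers $\alpha$ and $\beta$ such that
\[
e_n(M)=\alpha q^d+\beta q^{d-1}+O(q^{d-2}).
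\]
\end{T1}

As explained in \cite{HMM}, an example of Watanabe has $\beta\neq0$, and one of
Han and Monsky \cite{HaMo} shows that a third coefficient need not exist.

The proof in \cite{HMM} first bounds certain Tor modules, using a theorem of
Roberts \cite{Ro} on Frobenius and finite free complexes. It then uses Bourbaki
sequences to show that, for torsion-free $M$, the rank and divisor class
determine $e_n(M)$ up to $O(q^{d-2})$. The norm map on the class group
describes the effect of Frobenius, and Monsky's theorem handles torsion
modules. A second proof, due to Huneke and McDermott and based on the growth of
Tor modules, appears in \cite[Section 7]{Hu}. Hochster and Yao \cite{HY}, and
independently Chan and Kurano \cite{CK}, weakened normality to regularity in
codimension one. Chan and Kurano reduce to Theorem 1, and for domains they also
adapt the original argument to the Chow group. See \cite{Ch} for a survey.

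The proof in section 1 needs none of this machinery, and does not assume
Monsky's theorem. It has a single estimate: the part of $M/I_nM$ killed by an
ideal of height two has length $O(q^{d-2})$. This comes from counting
generators over $k[[y]]$. It follows at once that $e_n$ is additive, up to
$O(q^{d-2})$, on sequences that split in codimension one. The two projections
of a fibre product then give
\[
e_{n+2}(M)-(p^d+p^{d-1})e_{n+1}(M)+p^{2d-1}e_n(M)=O(q^{d-2}),
\]
and Theorem 1 is the solution of this recurrence. Section 2, which is not
needed for the proof, recovers the relation between $\beta$ and the class
group.

Several ingredients have earlier sources. For the socle of $R/I_n$, the
estimate of Lemma \ref{ann} is a theorem of Yackel \cite{Ya}; see also
\cite[Section 4]{Li}. Lemma \ref{add} does the work of \cite[Lemma 1.5]{HMM}
and \cite[Lemma 3.1]{CK}. The method of Lemma \ref{tors} and the summation of a
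geometric series go back to \cite{Mo}. For $M=R$ the recurrence is a case of
\cite[Theorem 1.8]{HMM}, and the fibre product is the device used to prove
Schanuel's lemma. What we offer is the direct proof of the first two lemmas
and the direct passage from them to the recurrence.

\section{ }

Besides elementary commutative algebra we use three standard facts, for which
see \cite[Sections 28--32]{Ma}. The completion of an excellent normal local
ring is normal. A complete local ring is catenary. A complete local ring of
characteristic $p$ contains a copy of its residue field $k$, and for any system
of parameters $x_1,\dots,x_d$ it is finite over the power series ring
$k[[x_1,\dots,x_d]]$.

We say that a complex is exact, or a map is bijective, \emph{in codimension
one} if it becomes so on localizing at each prime of height one.

\begin{lemma}\label{ann}
Suppose that $d\geq2$. If $M$ is an $R$-module and $J$ is an ideal of height at
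least two, then $\lambda(0:_{M/I_nM}J)=O(q^{d-2})$.
\end{lemma}

\begin{proof}
We may assume that $J\neq R$. Choose a system of parameters
$x,y,z_1,\dots,z_{d-2}$ with $x,y\in J$ and all $z_i\in I$. Completion changes
no lengths, so we may assume that $R$ is finite over
$S=k[[x,y,z_1,\dots,z_{d-2}]]$.

Present $M$ over $S$ with $g$ generators and $h$ relations, and let
$I=(f_1,\dots,f_s)$. Then $I_nM=\sum f_i^qM$ is generated over $S$ by $sg$
elements. So $N=M/I_nM$ has a presentation over $S$ with $m=h+sg$ relations, a
number independent of $n$. Since each $z_i^q$ kills $N$, we can write $N=G/K$,
where $G$ is free over $\bar S=S/(z_1^q,\dots,z_{d-2}^q)$ and $K$ is generated
by $m$ elements.

As $x$ is a nonzerodivisor on $G$, multiplication by $x$ gives an injection
\[
(0:_Nx)=(K:_Gx)/K\hookrightarrow K/xK .
\]
The ring $\bar S/x\bar S$ is spanned over $k[[y]]$ by $q^{d-2}$ monomials, so
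$K/xK$ is generated over $k[[y]]$ by $mq^{d-2}$ elements. The same is true of
each of its submodules, because $k[[y]]$ is a principal ideal domain. In
particular it is true of $(0:_N(x,y))$. This module is killed by $y$, so its
dimension over $k$ is at most $mq^{d-2}$, and it contains $(0:_NJ)$.
\end{proof}

\begin{lemma}\label{add}
Suppose that $R$ is normal and $d\geq2$. Let
$0\to A\xrightarrow{u}B\xrightarrow{v}C\to0$ be a complex that is exact in
codimension one, with $C$ torsion-free (possibly zero). Then
\[
e_n(B)=e_n(A)+e_n(C)+O(q^{d-2}).
\]
\end{lemma}

\begin{proof}
Let $J$ be the ideal of all $w\in R$ for which there are linear maps
$\rho\colon B\to A$ and $\sigma\colon C\to B$ with
\[
\rho u=w\cdot 1_A,\qquad u\rho+\sigma v=w\cdot 1_B,\qquad v\sigma=w\cdot 1_C .
\]
If $P$ has height one, then $C_P$ is free over the discrete valuation ring
$R_P$, so the localized sequence splits. Clearing denominators in a splitting
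gives an element of $J$ outside $P$. Hence $J$ has height at least two.

The three identities persist modulo $I_n$, so $J$ kills the homology of
\[
0\to A/I_nA\to B/I_nB\to C/I_nC\to0 .
\]
The three homology modules are submodules of $X/I_nX$ for $X=A$, $\coker u$ and
$\coker v$ respectively. By Lemma \ref{ann} their lengths are $O(q^{d-2})$, and
the alternating sum of these lengths is $e_n(A)-e_n(B)+e_n(C)$.
\end{proof}

Now let $R$ be a complete domain with $k$ perfect. Write ${}^jM$ for the group
$M$ on which $r\in R$ acts as $r^{p^j}$. This is again a finite module. The
functor $M\mapsto{}^jM$ is exact, commutes with localization, and preserves
both torsion and torsion-free modules. Since $k$ is perfect,
\[
e_n({}^jM)=e_{n+j}(M).
\]
For a prime $P$ with $\dim R/P=t$, the fraction field $\kappa(P)$ of $R/P$
satisfies
\begin{equation}\label{degree}
[\kappa(P):\kappa(P)^p]=p^t .
\end{equation}
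Indeed, this holds for the fraction field of $k[[x_1,\dots,x_t]]$, and the
degree $[L:L^p]$ of a field $L$ is unchanged by finite extension. Put
\[
a=p^d,\qquad b=p^{d-1}.
\]
The degree in \eqref{degree} is $a$ when $P=0$, and is $b$ when $P$ has height
one.

\begin{lemma}\label{tors}
Suppose that $R$ is a complete domain and $k$ is perfect. Let $T$ be a torsion
module, and let $U={}^jT$ with $j$ large. Then there is a map
$\theta\colon U^b\to{}^1U$ that is bijective in codimension one.
\end{lemma}

\begin{proof}
For large $j$ the nonzero ideal $J=\sqrt{\ann T}$ kills $U$, and so also
${}^1U$. Only finitely many primes $P_i$ of height one contain $J$, and both
modules vanish at the others. If there are no $P_i$, take $\theta=0$. Otherwise
let $W=R\setminus\bigcup P_i$, so that $W^{-1}(R/J)=\prod\kappa(P_i)$. By
\eqref{degree}, the $\kappa(P_i)$-vector spaces $(U^b)_{P_i}$ and
$({}^1U)_{P_i}$ have the same dimension. Hence $W^{-1}U^b\cong W^{-1}({}^1U)$,
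and clearing denominators in an isomorphism gives $\theta$.
\end{proof}

\begin{theorem}\label{rec}
Suppose that $R$ is complete and normal, $k$ is perfect, and $d\geq2$. Then
every $R$-module $M$ satisfies
\begin{equation}\label{recurrence}
e_{n+2}(M)-(a+b)\,e_{n+1}(M)+ab\,e_n(M)=O(q^{d-2}).
\end{equation}
\end{theorem}

\begin{proof}
Let $M'$ be the torsion submodule of $M$. By Lemma \ref{add} applied to
$0\to M'\to M\to M/M'\to0$, it is enough to treat torsion modules and
torsion-free modules. We are also free to replace $M$ by ${}^jM$, since this
only shifts $n$.

If $M$ is torsion, we may therefore assume, by Lemma \ref{tors}, that some map
$M^b\to{}^1M$ is bijective in codimension one. Lemma \ref{add} with $C=0$ gives
$e_{n+1}(M)-be_n(M)=O(q^{d-2})$, which implies \eqref{recurrence}.

Let $M$ be torsion-free. By \eqref{degree}, the modules $M^a$ and ${}^1M$ have
the same rank, so there is an exact sequence
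\[
0\to M^a\to{}^1M\to T\to0
\]
with $T$ torsion. After applying ${}^j(-)$ to it, we may assume by Lemma
\ref{tors} that there is a map $\theta\colon T^b\to{}^1T$ that is bijective in
codimension one. Taking $b$ copies of the sequence, or applying ${}^1(-)$ to
it, we get exact sequences
\begin{gather*}
0\to M^{ab}\to({}^1M)^b\xrightarrow{\ f\ }T^b\to0,\\
0\to({}^1M)^a\to{}^2M\xrightarrow{\ g\ }{}^1T\to0 .
\end{gather*}
Form the fibre product
\[
E=\{(x,y)\in({}^1M)^b\oplus{}^2M \;:\; \theta f(x)=g(y)\}.
\]
Its two projections give complexes
\[
0\to({}^1M)^a\to E\to({}^1M)^b\to0,
\qquad
0\to M^{ab}\to E\to{}^2M\to0 .
\]
The first is exact, because $g$ is onto with kernel $({}^1M)^a$. The second is
exact in codimension one, because at a prime of height one $\theta f$ is onto
with kernel $M^{ab}$. Both end in torsion-free modules. By Lemma \ref{add},
each of
\[
(a+b)\,e_{n+1}(M)\qquad\text{and}\qquad ab\,e_n(M)+e_{n+2}(M)
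\]
differs from $e_n(E)$ by $O(q^{d-2})$. This is \eqref{recurrence}.
\end{proof}

We can now prove Theorem 1.

\begin{theorem}\label{main}
Suppose that $R$ is excellent and normal and that $k$ is perfect. For every
$R$-module $M$ there is a real number $\beta(M)$ such that
\[
e_n(M)=e_{HK}(I;M)\,q^d+\beta(M)\,q^{d-1}+O(q^{d-2}).
\]
\end{theorem}

\begin{proof}
If $d=0$, then $R$ is a field and $e_n(M)$ is constant. If $d=1$, then $R$ is a
discrete valuation ring, $M\cong R^r\oplus T$ with $T$ of finite length, and
$e_n(M)=r\lambda(R/I)q+\lambda(T)$ for large $n$. So let $d\geq2$. Completion
preserves the hypotheses and the numbers $e_n=e_n(M)$, so \eqref{recurrence}
holds.

Suppose that a sequence satisfies $v_{n+1}-p^tv_n=O(q^{d-2})$ for some $t>d-2$.
The successive differences of $v_n/q^t$ are then $O(q^{d-2-t})$. Summing a
geometric series, we see that $v_n/q^t$ has a limit $\gamma$ and that
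$v_n=\gamma q^t+O(q^{d-2})$. By \eqref{recurrence} this applies to
$e_{n+1}-be_n$ with $t=d$, and to $e_{n+1}-ae_n$ with $t=d-1$. Thus
\begin{align*}
e_{n+1}-be_n&=\gamma_1q^d+O(q^{d-2}),\\
e_{n+1}-ae_n&=\gamma_2q^{d-1}+O(q^{d-2}).
\end{align*}
Subtract and divide by $a-b$. The resulting coefficient of $q^d$ is
$\lim e_n/q^d$, which is $e_{HK}(I;M)$ by definition.
\end{proof}

\section{The map $\tau$}

In \cite{HMM} the class group $\Cl(R)$ is a tool of the proof, and it also
describes how $\beta(M)$ varies with $M$. That description can be deduced
afterwards from Lemma \ref{add}. Let $c(M)\in\Cl(R)$ be the divisor class of
$M$ \cite[Chapter VII, Section 4]{Bo}, with the sign used in \cite{HMM}. We
need only that $c$ is additive on short exact sequences, and that for a nonzero
ideal $J$ it is the class of $\sum_P\ord_P(J)\,P$.

\begin{cor}[{\cite[Corollary 1.10]{HMM}}]
Suppose that $R$ is excellent and normal and that $k$ is perfect. There is a
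homomorphism $\tau\colon\Cl(R)\to\mathbb R$ such that
$\beta(M)=r\beta(R)+\tau(c(M))$ for every torsion-free $M$ of rank $r$.
\end{cor}

\begin{proof}
If $d\leq1$, torsion-free modules are free, so assume $d\geq2$. Put
$t(M)=\beta(M)-r\beta(R)$. By Lemma \ref{add}, $t$ is additive on short exact
sequences of torsion-free modules, and it agrees on the source and target of a
map of such modules that is bijective in codimension one.

Every class is $c(J)$ for some nonzero ideal $J$. If $c(J)=c(J')$, there are
nonzero $f,f'\in R$ such that $fJ$ and $f'J'$ agree at all primes of height
one. Comparing each with their sum gives $t(J)=t(J')$. So $\tau(c(J))=t(J)$
defines a function on $\Cl(R)$, and $\tau(0)=0$.

By the approximation theorem for Krull domains, any two classes are represented
by ideals $J$ and $J'$ that lie in no common prime of height one. Then $c$ and
$t$ vanish on $J+J'$, and the exact sequence
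\[
0\to J\cap J'\to J\oplus J'\to J+J'\to0
\]
shows that $\tau$ is additive. Finally, a torsion-free module has a filtration
whose quotients are isomorphic to nonzero ideals, so $t(M)=\tau(c(M))$.
\end{proof}

\begin{remark}
Let $R$ be complete. From $e_n({}^1R)=e_{n+1}(R)$ we get
$\beta({}^1R)=p^{d-1}\beta(R)$. Since ${}^1R$ has rank $p^d$, it follows that
$\tau(c({}^1R))=(p^{d-1}-p^d)\beta(R)$, which is the formula in
\cite[Theorem 1.11]{HMM}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} uses excellence and normality only to know that
the completion of $R$ is a domain whose localizations at primes of height one
are discrete valuation rings. It therefore applies unchanged to every local
ring with perfect residue field that has such a completion. This recovers part
of the extensions in \cite{HY} and \cite{CK}.
\end{remark}

\begin{thebibliography}{HaMo}

\bibitem[Bo]{Bo}
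N.~Bourbaki.
\newblock {\em Commutative Algebra}.
\newblock Hermann, Paris, 1972.

\bibitem[Ch]{Ch}
C-Y.~J. Chan.
\newblock The shape of Hilbert-Kunz functions.
\newblock \texttt{arXiv:2106.14053}.

\bibitem[CK]{CK}
C-Y.~J. Chan and K.~Kurano.
\newblock Hilbert-Kunz functions over rings regular in codimension one.
\newblock \texttt{arXiv:1301.5278}.

\bibitem[HaMo]{HaMo}
C.~Han and P.~Monsky.
\newblock Some surprising Hilbert-Kunz functions.
\newblock {\em Math. Z.}, 214:119--135, 1993.

\bibitem[HY]{HY}
M.~Hochster and Y.~Yao.
\newblock Second coefficients of Hilbert-Kunz functions for domains.
\newblock Preprint, \texttt{math.gsu.edu/yyao/eprint/hk.pdf}.

\bibitem[Hu]{Hu}
C.~Huneke.
\newblock Hilbert-Kunz multiplicity and the F-signature.
\newblock \texttt{arXiv:1409.0467}.

\bibitem[HMM]{HMM}
C.~Huneke, M.~A. McDermott and P.~Monsky.
\newblock Hilbert-Kunz functions for normal rings.
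\newblock {\em Math. Res. Lett.}, 11(4):539--546, 2004.

\bibitem[Li]{Li}
J.~Li.
\newblock Asymptotic behavior of the socle of Frobenius powers.
\newblock \texttt{arXiv:1204.2338}.

\bibitem[Ma]{Ma}
H.~Matsumura.
\newblock {\em Commutative Ring Theory}.
\newblock Cambridge University Press, 1986.

\bibitem[Mo]{Mo}
P.~Monsky.
\newblock The Hilbert-Kunz function.
\newblock {\em Math. Ann.}, 263:43--49, 1983.

\bibitem[Ro]{Ro}
P.~Roberts.
\newblock Le th\'eor\`eme d'intersection.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 304:177--180, 1987.

\bibitem[Ya]{Ya}
C.~Yackel.
\newblock Bounds on annihilator lengths in families of quotients of Noetherian
rings.
\newblock {\em J. Algebra}, 2000.

\end{thebibliography}

\end{document}
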